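\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[subsection]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}

\newcommand{\sL}{\mathscr{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\be}{\begin{enumerate}[(a)]}
\newcommand{\ee}{\end{enumerate}}
\let\leq=\leqslant
\let\geq=\geqslant

\begin{document}
\title[Equivariant line bundles and a non-split torus]{Equivariant line bundles on the $p$-adic upper half plane and a non-split torus}
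\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ardakov and Wadsley proved that the global sections of a torsion equivariant line bundle with connection on Drinfeld's upper half plane form a coadmissible module over the locally analytic distribution algebra, of length $1$ if the connection is non-trivial and of length $2$ otherwise. We give a short proof. We show that the sections are already finitely generated over the commutative distribution algebra of an open subgroup of a non-split torus. The main tool is a termwise Laplace transform of Laurent series, which also yields the irreducibility. No theory of $\mathcal{D}$-modules is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
Fix a finite extension $F$ of $\Q_p$ and a complete discretely valued extension $K$ of $F$. We regard Drinfeld's upper half plane $\Omega=\bP^1\setminus\bP^1(F)$ as a rigid analytic space over $K$, acted on by $G^0=\{g\in GL_2(F):|\det g|=1\}$. Let $\sL$ be a line bundle on $\Omega$ with a connection $\nabla$ and a compatible action of $G^0$. It is called \emph{torsion} if for some $e\geq1$ there is an isomorphism $\sL^{\otimes e}\cong\cO_\Omega$ respecting both structures. We write $D(H,K)$ for the algebra of locally $F$-analytic distributions on a group $H$. Our purpose is to give a short proof of \cite[Theorem A]{AW2}.

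\begin{MainThm}[Ardakov--Wadsley]\label{ThmA}
For every torsion $G^0$-equivariant line bundle with connection $\sL$ on $\Omega$, the $D(G^0,K)$-module $\sL(\Omega)$ is coadmissible. It is topologically irreducible if the connection is non-trivial, and it has length $2$ if the connection is trivial.
\end{MainThm}

The proof in \cite{AW2} pushes $\sL$ forward to $\bP^1$ and applies Ardakov's localisation theorem \cite{Ard}. It needs flatness theorems for rings of infinite order differential operators, Frobenius descent, characteristic cycles, and a delicate estimate for sums of binomial coefficients. Admissibility for the first Drinfeld covering had been treated earlier by Patel, Schmidt and Strauch \cite{PSS}, using arithmetic differential operators. The results on higher coverings in \cite{DLB,Pan,QS} draw on the $p$-adic Langlands correspondence or on completed cohomology. The study of $\cO(\Omega)$ itself goes back to Morita \cite{Mor}.

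We use none of these works. Theorem \ref{ThmA} is the case $H=G^0$ of the following.

\begin{MainThm}\label{ThmB}
Let $\sL$ be as in Theorem \ref{ThmA}, and let $H$ be a closed locally $F$-analytic subgroup of $G^0$ containing an open subgroup of $SL_2(F)$.
\be
\item $\sL(\Omega)$ is finitely generated over $D(\Gamma,K)$ for some compact commutative subgroup $\Gamma\leq H$ of dimension one, and it is coadmissible over $D(H,K)$.
\item Its length over $D(H,K)$ is $1$ if the connection is non-trivial, and it is $1+|H\backslash\bP^1(F)|$ otherwise.
\ee
\end{MainThm}

Coadmissibility and length over such subgroups are also treated in \cite[\S7]{AW2}. The finite generation over $D(\Gamma,K)$ appears to be new, and it is the reason why the proof is short.

\subsection{Summary of this paper}
\subsubsection{Chapter 2} We choose a coordinate $z$ in which $\bP^1(F)$ becomes a compact torus $T$, acting on $\Omega$ by multiplication with infinitesimal generator $\theta=z\partial_z$. We exhaust $\Omega$ by affinoids $X_n$ whose holes are indexed by finite quotients $T/T_n$. Around each hole, a section of $\sL$ is a series $\sum m_kw^{\lambda+k}$, where $\theta=\partial_w$ and $\lambda\in\Z_{(p)}$. This description of $\sL$ by exponents, and the way equivariance constrains them, are due to Ardakov and Wadsley \cite[\S4.3]{AW1}, \cite[\S4.3]{AW2}. We reprove the part that we need.

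\subsubsection{Chapter 3} We apply the Laplace transform to these series term by term. It turns $\theta$ into a variable and $z$ into a shift. We deduce that $\sL(\Omega)$, modulo horizontal sections, is an inverse limit of modules $M_n$ that are free of rank $[T:T_n]$ over rings of convergent power series in $\theta$. The model here is the algebraic Mellin transform of Loeser and Sabbah \cite{LS}, together with Garc\'ia L\'opez's stationary phase formula \cite{GL}, which splits it formally according to the singular points; compare \cite{AM} for the $p$-adic Fourier transform. We prove a convergent version in rank one by hand. The only arithmetic input is the classical estimate expressing that $\lambda$ is not a Liouville number, which plays a similar role in \cite[\S5.1]{Ber} and \cite[\S4.2]{AW2}.

\subsubsection{Chapter 4} We adjoin an open subgroup $\Gamma$ of $T$ to these power series rings. This gives commutative analogues $D_n$ of the crossed products in \cite[\S5]{AW2}. They are Dedekind domains, as one expects from $p$-adic Fourier theory (\cite{STFourier}, \cite[Appendix]{OS}), and we check this directly. So the rank of $M_n$ over $D_n$ is $[T:\Gamma]$, \emph{independently of $n$}, and the surjection $D_n\otimes_{D_{n+1}}M_{n+1}\to M_n$ must be bijective. This count replaces the comparison theorem that occupies \cite[\S6]{AW2}. Irreducibility follows from a second count of ranks.

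The idea of analysing a representation of $GL_2$ through the distribution algebra of a one-dimensional subgroup goes back to Schneider and Teitelbaum's treatment of the principal series \cite{ST1}. Recently Ding \cite{Din}, following a method of Sorgdrager, has used finiteness and ranks over a non-split torus to bound the length of the locally analytic vectors in admissible Banach representations. Admissibility is a hypothesis there, whereas here it has to be proved.

\subsection{Conventions and Notation}
Let $\pi$ be a uniformiser of $\cO_F$, let $q=|\cO_F/\pi|$ and let $G_0=GL_2(\cO_F)$. We normalise $|p|=1/p$ and put $\varpi=p^{-1/(p-1)}$, so that
\begin{equation}\label{Fact}
\varpi^{k-1}\leq|k!|\leq pk\,\varpi^k\qquad(k\geq1).
\end{equation}
The standard coordinate on $\bP^1$ is $x$, and $\frg\cong\mathfrak{sl}_2(K)$ is the Lie algebra of vector fields on $\bP^1$. These act on sections of $\sL$ through $\nabla$. We fix $\sL$ and $H$ as in Theorem \ref{ThmB}, and identify $\sL^{\otimes e}$ with $\cO_\Omega$. Length refers to chains of closed submodules. Besides basic algebra and functional analysis, we use four standard facts.

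\begin{enumerate}[(S1)]
\item (\cite[\S2.2]{FvdP}, \cite[\S2.4]{Lut}) Let $z$ be a coordinate on $\bP^1$, let $r\in|K^\times|$, and let $S\subset K$ be a finite non-empty set whose points are at mutual distance greater than $r$. Let $X$ be the complement in $\bP^1$ of the \emph{holes} $\{|z-a|<r\}$, $a\in S$. Then $\cO(X)$ is a principal ideal domain, and restriction to a non-empty affinoid subdomain is injective. Each $f\in\cO(X)$ has a unique convergent expansion
\[ f=f(\infty)+\sum_{a\in S}\sum_{k\geq1}f_{a,k}(z-a)^{-k}. \]
The supremum norm $|f|_X$ is the largest of the numbers $|f(\infty)|$ and $|f_{a,k}|r^{-k}$, and it is attained on one of the circles $|z-a|=r$. Each unit is uniquely of the form $c(1+f)\prod_{a}(z-a)^{k_a}$ with $c\in K^\times$, $|f|_X<1$, $f(\infty)=0$, $k_a\in\Z$ and $\sum k_a=0$.
\item (\cite[Satz 2.4]{Kie}) If a rigid space is an admissible increasing union of affinoids $X_n$, and the maps $\cO(X_{n+1})\to\cO(X_n)$ have dense image, then the global sections of a coherent sheaf are dense in its sections over each $X_n$.
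\item (\cite[II, \S3.5, Theorem 1]{Bou}) An inverse sequence of non-empty complete metric spaces, with uniformly continuous transition maps of dense image, has a non-empty limit.
\item (\cite[\S3]{ST1}, \cite[Lemma 3.6, Theorem 5.1, \S6]{ST2}) Let $G$ be a locally $F$-analytic group. The Dirac distributions span a dense subspace of $D(G,K)$, and a locally analytic action of $G$ on a Banach space extends to a separately continuous action of $D(G,K)$. If $G$ is compact, then $D(G,K)$ is Fr\'echet--Stein, and the quotient of $D(G,K)^k$ by a closed submodule is coadmissible. In general, coadmissibility can be tested on any compact open subgroup. The coadmissible submodules of a coadmissible module are its closed submodules.
\end{enumerate}

Let $L$ be the unramified quadratic extension of $F$. \textbf{Until \S\ref{End} we assume that $K$ contains $L$ and a square root of $\pi$.}

\section{Line bundles in a multiplicative coordinate}

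\subsection{The non-split torus}
Write $\cO_L=\cO_F[\alpha]$, denote conjugation in $L/F$ by a bar, and put
\[ z=\frac{x-\alpha}{x-\bar\alpha},\qquad \theta=z\partial_z,\qquad T=\{t\in L:t\bar t=1\}. \]
Then $\frg$ has basis $z^{-1}\theta,\theta,z\theta$. By Hilbert's Theorem 90, $z$ identifies $\bP^1(F)$ with $T$. The change of coordinate lies in $GL_2(\cO_L)$, so it preserves the chordal metric. Hence the subgroups $T_n=\{t\in T:|t-1|\leq|\pi|^n\}$ satisfy $[T_n:T_{n+1}]=q$ for $n\geq1$, and $G_0$ preserves the affinoid
\[ X_n=\bP^1\setminus\bigcup_{t\in T}\{|z-t|<r_n\},\qquad\text{where }r_n=|\pi|^{n-1/2}, \]
and permutes its holes transitively. We index the holes by a set $S_n$ of representatives for $T/T_n$. The $X_n$ exhaust $\Omega$, so $\sL(\Omega)=\varprojlim\sL(X_n)$ is a Fr\'echet space. By (S1) and (S2), $\sL(X_n)$ is free of rank one over $\cO(X_n)$ and $\sL(\Omega)$ is dense in it.

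\begin{lem}\label{Analytic}
The action of $G_0$ on $\sL(X_n)$ is rigid analytic on an open subgroup. Its derivative is the action of vector fields through $\nabla$.
\end{lem}
\begin{proof}
Let $v$ generate $\sL(X_n)$ and put $u=v^{\otimes e}\in\cO(X_n)^\times$, so that $\nabla v=\frac{du}{eu}v$. A small enough affinoid congruence subgroup $\bG$ of $GL_2$ acts on $X_n$, and the function $gu/u$ on $\bG\times X_n$ is then so close to $1$ that the binomial series defines an analytic cocycle $c(g)=(gu/u)^{1/e}$. For $g\in\bG(F)$ write $gv=\chi(g)c(g)v$. Then $\chi(g)^e=1$, so $\chi(g)$ is a constant and $\chi$ is a character. It is trivial on the $e$-th powers, which form a neighbourhood of $1$. Thus $g(fv)=(gf)c(g)v$ for all $f\in\cO(X_n)$ and all $g$ in an open subgroup. This is analytic in $g$, and its derivative in the direction of a vector field $\xi$ is $(\xi f+f\frac{\xi u}{eu})v=\nabla_\xi(fv)$.
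\end{proof}

By (S4), $D(G_0,K)$ acts on each $\sL(X_n)$, and so $D(G^0,K)=\bigoplus_{g\in G^0/G_0}\delta_gD(G_0,K)$ acts on $\sL(\Omega)$. This is the only separately continuous action that extends the action of $G^0$. The closed $D(H,K)$-submodules are the closed $H$-stable subspaces, and they are stable under $\frg$.

The stabiliser of $\alpha$ in $SL_2(F)$ is a copy of $T$ inside $G_0$, and $t\in T$ acts on functions through it by $f(z)\mapsto f(t^2z)$. Squaring is a local isomorphism of $T$. So for large $n_0$ we may identify
\[ \Gamma:=T_{n_0} \]
with a locally $F$-analytic subgroup of $H\cap G_0$ in such a way that $(tf)(z)=f(tz)$. We fix $n_0$ so large that, in addition, $|\pi|^{n_0-1}<\varpi$ and every $t\in\Gamma$ acts on $\sL(X_1)$ by its Taylor series $\exp(\theta\log t)$. This is possible by Lemma \ref{Analytic}. \textbf{From now on $n\geq n_0$.}

\subsection{Exponents and boundary expansions}

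\begin{lem}\label{Exponents}
There are a generator $v$ of $\sL(X_n)$ and numbers $\lambda_a\in\Z_{(p)}$, congruent to each other modulo $\Z$ and with sum zero, such that
\[ \nabla v=\sum_{a\in S_n}\lambda_a\frac{dz}{z-a}\,v. \]
The $\lambda_a$ are integers if and only if the connection on $\sL$ is trivial.
\end{lem}
\begin{proof}
Let $j\geq1$ and let $v$ be any generator of $\sL(X_j)$. Factorise $v^{\otimes e}$ as $c(1+f)\prod_{b\in S_j}(z-b)^{k_b}$, as in (S1). The class of $k_b/e$ in $\frac1e\Z/\Z$ does not depend on $v$. Replacing $v$ by $gv$ with $g\in G_0$ permutes the $k_b$ in the same way as $g$ permutes the holes. So this class does not depend on $b$ either, and we call it $\kappa_j$. Each hole of $X_j$ contains $q$ holes of $X_{j+1}$, whence $\kappa_j=q\kappa_{j+1}$. Thus $\kappa_j$ is divisible by every power of $q$ in the finite group $\frac1e\Z/\Z$, and its order is prime to $p$. In particular $k_b/e\in\Z_{(p)}$, and if one $\kappa_j$ vanishes then all do.

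Now take $j$ much larger than $n$. By (S1) we have $|f|_{X_n}\leq r_j/r_n$, so the binomial series for $(1+f)^{1/e}$ converges on $X_n$. If $b\in S_j$ lies in $aT_n$ with $a\in S_n$, then $|\frac{z-b}{z-a}-1|_{X_n}<1$. So the series for $(\frac{z-b}{z-a})^{k_b/e}$ converges on $X_n$ too, because $k_b/e\in\Z_p$. Dividing $v$ by all these units gives the required generator, with $\lambda_a=\sum_{b\in S_j\cap aT_n}k_b/e\equiv\kappa_n$.

If $\sL$ has a horizontal generator, then $\kappa_n=0$. Conversely, if the $\kappa_n$ vanish, then $v\prod(z-a)^{-\lambda_a}$ is a horizontal generator on $X_n$ for each $n$. Such generators are unique up to scalars, so they can be rescaled and glued.
\end{proof}

Fix $n$, and let $\lambda\in[-1,0)$ be congruent to the $\lambda_a$. Thus $\lambda=-1$ exactly when the connection is trivial. Put $r_n'=|\pi|^{n-3/4}$, and for $a\in S_n$ consider the annulus
\[ U_a=\{r_n\leq|z-a|\leq r_n'\}\subset X_n \]
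with the coordinate $w=\log(z/a)$. We have $|w|=|z-a|$, $z=a\exp(w)$ and $\theta=\partial_w$. On $U_a$ the functions $\frac{z-a}{aw}$ and $\frac{z-b}{a-b}$, for $b\in S_n\setminus\{a\}$, are at distance less than $1$ from $1$. So we may divide $v$ by their $\lambda_a$-th and $\lambda_b$-th powers, and then multiply by the integer power $w^{\lambda-\lambda_a}$. The result is a generator of $\sL(U_a)$ on which $\theta$ acts as multiplication by $\lambda/w$. We denote it by $w^\lambda$. Every section $m$ over $U_a$ now has an expansion
\[ m=\sum_{k\in\Z}m_{a,k}\,w^{\lambda+k},\qquad m_{a,k}\in K. \]

\begin{lem}\label{Theta}
The norm $|m|=\max_{a,k}|m_{a,k}|r_n^k$ defines the topology of $\sL(X_n)$, and $\|\theta^j\|\leq|j!|\,r_n^{-j}$ for all $j\geq0$. Every $t\in T_n$ acts on $\sL(X_n)$ as $\exp(\theta\log t)$.
\end{lem}
\begin{proof}
The first claim is the maximum principle in (S1). The second holds because $\theta^jw^{\lambda+k}=j!\binom{\lambda+k}{j}w^{\lambda+k-j}$ and $\lambda\in\Z_p$. For $t\in T_n$ we have $|\log t|<r_n$, so $\exp(\theta\log t)$ converges on $\sL(X_n)$. It agrees with $t$ after restriction to $X_1$, and this restriction is injective.
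\end{proof}

\section{The Laplace transform}

\subsection{The transform at the holes}\label{Holes}
Because $K$ is discretely valued, we can choose $s_n\in(r_n,r_n')$ such that no positive power of $s_n$ lies in $|K^\times|$. Then
\[ s_{n+1}<|\pi|^n<r_n<s_n<r_n'<|\pi|^{n-1}<\varpi. \]
Put $\rho_n=\varpi/s_n>1$. Treating $\theta$ as a variable, we define
\[ \cE_n=\Big\{\sum_{k\in\Z}f_k\theta^k: f_k\in K,\ |f_k|\rho_n^k\to0\text{ as }|k|\to\infty\Big\},\qquad A_n=\cE_n\cap K[[\theta]], \]
with the multiplicative norm $\max_k|f_k|\rho_n^k$. By the choice of $s_n$, a non-zero series has exactly one term of largest norm. Hence $\cE_n$ is a complete valued \emph{field}. By Weierstrass division, $A_n$ is a principal ideal domain whose non-zero ideals have finite codimension over $K$. By the theory of elementary divisors, every submodule of a finite free $A_n$-module is closed. Since $\rho_n>1$, the shift
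\[ \sigma f(\theta)=f(\theta-1) \]
is an isometric automorphism of $\cE_n$.

Define $c_k\in\Q$ for all $k\in\Z$ by $c_0=1$ and $c_k=(\lambda+k)c_{k-1}$. This is possible because $\lambda<0$.

\begin{lem}\label{Estimate}
There is a constant $C$ such that $|c_k|\leq C(1+|k|)\varpi^k$ for all $k\in\Z$. Here $|k|$ is the ordinary absolute value.
\end{lem}
\begin{proof}
Let $k\geq1$. For $c_k=k!\binom{\lambda+k}{k}$ use \eqref{Fact}. Next, write $\lambda=-i/d$ with $1\leq i\leq d$ and $p\nmid d$. Up to a $p$-adic unit, $1/c_{-k}$ is the product of the integers $i+jd$ for $0\leq j<k$. At most $k/p^l+1$ of them are divisible by $p^l$, and none is if $p^l>dk$. So the product has valuation at most $\frac{k}{p-1}+\log_p(dk)$, and $|c_{-k}|\leq dk\,\varpi^{-k}$.
\end{proof}

\begin{defn}
For $a\in S_n$, the \emph{Laplace transform} of $m\in\sL(U_a)$ is
\[ \Phi_a(m)=\sum_{k\in\Z}m_{a,k}\,c_k\,\theta^{-k}. \]
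For $m\in\sL(X_n)$ we put $\Phi(m)=(\Phi_a(m))_{a\in S_n}$.
\end{defn}

Formally, $\Phi_a(m)$ is $\theta^{\lambda+1}\int_0^\infty m\exp(-\theta w)\,dw$ up to a constant. We will only use the series. Let $Z\subset\sL(\Omega)$ be the space of horizontal sections; its dimension is at most one.

\begin{lem}\label{Laplace}\hfill
\be
\item $\Phi_a$ is a continuous map $\sL(U_a)\to\cE_n$.
\item $\Phi_a(\theta m)=\theta\,\Phi_a(m)$ and $\Phi_a(zm)=a(1-\theta^{-1})^{-\lambda-1}\sigma(\Phi_a(m))$.
\item Let $m\in\sL(X_n)$. If the connection is non-trivial, then $\Phi_a(m)=0$ only for $m=0$. If it is trivial, so that we may view $m$ as a function, then $\Phi_a(m)=0$ if and only if $m$ extends analytically across the hole at $a$. In both cases $\ker\Phi=Z$.
\ee
\end{lem}
\begin{proof}
(a) By Lemma \ref{Estimate}, $|c_k|\rho_n^{-k}\leq C(1+|k|)s_n^k$. As $r_n<s_n<r_n'$, this is at most a constant times $|w^k|_{U_a}=\max\{r_n^k,(r_n')^k\}$.

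(b) By (a) we may take $m=w^{\lambda+k}$. The first formula is then the recursion for $c_k$. For the second, $z=a\exp(w)$ gives
\begin{align*}
\Phi_a(zm)=a\sum_{j\geq0}\frac{c_{k+j}}{j!}\theta^{-k-j}
&=ac_k\theta^{-k}\sum_{j\geq0}\binom{\lambda+k+j}{j}\theta^{-j}\\
&=ac_k\theta^{-k}(1-\theta^{-1})^{-\lambda-k-1},
\end{align*}
and $\theta^{-k}(1-\theta^{-1})^{-k}=\sigma(\theta^{-k})$.

(c) If $\lambda\neq-1$, then no $c_k$ vanishes, and restriction to $U_a$ is injective. In this case $Z=0$ by (b). If $\lambda=-1$, then $c_k=0$ exactly for $k\geq1$, so $\Phi_a(m)=0$ means that $m$ involves no negative powers of $w$. A function that extends across every hole is constant.
\end{proof}

The factor $a$ in part (b) allows us to separate the holes from each other.

\begin{lem}\label{Span}
Let $W\subset\sL(X_n)$ be a $\frg$-stable subspace, and put
\[ I_n(W)=\{a\in S_n:\Phi_a(W)\neq0\}. \]
Then the $\cE_n$-span of $\Phi(W)$ is the coordinate subspace $\cE_n^{I_n(W)}$ of $\cE_n^{S_n}$.
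\end{lem}
\begin{proof}
We first bound the powers of $\sigma-1$. For $k\in\Z$ and $j\geq0$ we have
\[ (\sigma-1)^j\theta^k=\sum_{i\geq0}(-1)^i\binom ki\theta^{k-i}\sum_{l=0}^j(-1)^{j-l}\binom jl l^i. \]
The inner sum counts the surjections from an $i$-element set to a $j$-element set, so it is divisible by $j!$ and vanishes for $i<j$. Hence $\|(\sigma-1)^j\|\leq|j!|\rho_n^{-j}$. By \eqref{Fact}, every eigenvalue $c\in K$ of $\sigma$ therefore satisfies $|c-1|\leq\varpi/\rho_n=s_n$.

Let $Y$ be the span of $\Phi(W)$, and consider the semilinear map $\Sigma:(f_a)_a\mapsto(a\,\sigma f_a)_a$. By Lemma \ref{Laplace}(b), $\Phi(z\theta m)$ is a non-zero $\cE_n$-multiple of $\Sigma\Phi(m)$. So $\Sigma Y\subset Y$. Take the reduced echelon basis of $Y$, and let $f$ be a member of it, with pivot in position $a$. Comparing the entries in the pivot positions shows that $\Sigma f=af$, that is, $\sigma f_b=(a/b)f_b$ for all $b$. For $b\neq a$ we have $|a/b-1|\geq|\pi|^{n-1}>s_n$, so $f_b=0$. Thus $Y$ is spanned by coordinate vectors, and the Lemma follows.
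\end{proof}

\subsection{A tower of free modules}
Put
\[ M=\sL(\Omega)/Z,\qquad V_n=\sL(X_n)/Z,\qquad M_n=\overline{\Phi(V_n)}\subset\cE_n^{S_n}. \]
Then $M=\varprojlim V_n$, and $M$ has dense image in each $M_n$. Since $s_{n+1}<r_n$, Lemma \ref{Theta} and \eqref{Fact} show that $\|\theta^j\|/\rho_{n+1}^j$ is bounded on $\sL(X_n)$. So $\sL(X_n)$ and $V_n$ are Banach $A_{n+1}$-modules.

\begin{prop}\label{Free}\hfill
\be
\item $M_n$ is a free $A_n$-module, generated by an $\cE_n$-basis of $\cE_n^{S_n}$. In particular its rank is $[T:T_n]$.
\item The actions of $\frg$ and $\Gamma$ on $V_n$ extend continuously to $M_n$. The action of $\Gamma$ is $A_n$-linear, and $t\in T_n$ acts as $\exp(\theta\log t)\in A_n$.
\item The restriction map $V_{n+1}\to V_n$ extends to a continuous map $M_{n+1}\to V_n$. Consequently $M=\varprojlim M_n$ as a topological vector space.
\ee
\end{prop}
\begin{proof}
(a) Put $h=[T:T_n]$ and take $v$ from Lemma \ref{Exponents}. Let $P_k$ be the space of sections $fv$, where $f$ is a rational function with poles of order at most $k$ on $S_n$ and no other poles on $\bP^1$. The union $P$ of the $P_k$ is dense in $\sL(X_n)$ by (S1). It is $\frg$-stable, because $\sum\lambda_a\,dz/(z-a)$ has no pole at infinity. For $k\geq1$,
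\[ \theta\big((z-a)^{-k}v\big)\equiv a(\lambda_a-k)(z-a)^{-k-1}v\pmod{P_k}. \]
So for large $k$ the map $\theta:P_k/P_{k-1}\to P_{k+1}/P_k$ is a bijection between spaces of dimension $h$. It follows that $P$ is a finitely generated $K[\theta]$-module of rank $h$.

Its image $\Phi(P)$ is torsion-free, and hence free of rank at most $h$. No $\Phi_a$ vanishes on the dense subspace $P$, by Lemma \ref{Laplace}. So $\Phi(P)$ spans $\cE_n^{S_n}$ by Lemma \ref{Span}. Therefore $\Phi(P)$ has a $K[\theta]$-basis $\Phi(y_1),\ldots,\Phi(y_h)$, with $y_i\in P$, which is also an $\cE_n$-basis of $\cE_n^{S_n}$. A change of basis is a homeomorphism of $\cE_n^{S_n}$, and $A_n$ is the closure of $K[\theta]$ in $\cE_n$. Thus
\[ M_n=\overline{\Phi(P)}=\bigoplus_{i=1}^hA_n\Phi(y_i). \]
Since $\ker\Phi=Z$, we also see that $\sum_iK[\theta]y_i$ has dense image in $V_n$.

(b) For $\frg$ this follows from Lemma \ref{Laplace}(b), which shows that $\theta$, $z$ and $z^{-1}$ correspond to bounded operators on $\cE_n^{S_n}$. For $t\in\Gamma$, consider the $A_n$-linear endomorphism $\Phi(y_i)\mapsto\Phi(ty_i)$ of $M_n$. As $t$ commutes with $\theta$, it sends $\Phi(m)$ to $\Phi(tm)$ for $m\in\sum K[\theta]y_i$, and hence for all $m\in V_n$. The last claim follows from Lemma \ref{Theta}; the series lies in $A_n$ by \eqref{Fact}, because $|\log t|<s_n$.

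(c) Take the $y_i$ at level $n+1$, and send $\sum f_i\Phi(y_i)$ to $\sum f_i\cdot(y_i|_{X_n})$, where $f_i\in A_{n+1}$. This map is continuous. It agrees with restriction on $\sum K[\theta]y_i$, and hence on $V_{n+1}$. So the two inverse systems interleave as $V_{n+1}\to M_{n+1}\to V_n\to M_n$, and they have the same limit.
\end{proof}

\section{Coadmissibility and irreducibility}

\subsection{A tower of Dedekind domains}
Define the commutative ring
\[ D_n=A_n[\Gamma]\,\big/\,\big([t]-\exp(\theta\log t):t\in T_n\big). \]
Any set of representatives for $\Gamma/T_n$ is an $A_n$-basis of $D_n$. So $D_n$ is a Banach algebra, and the natural map $D_{n+1}\to D_n$ is continuous with dense image. By Proposition \ref{Free}(b), $M_n$ is a $D_n$-module. By Lemma \ref{Theta}, $\sL(X_n)$ and $V_n$ are $D_{n+1}$-modules. The maps $M_{n+1}\to V_n\to M_n$ are continuous and commute with $\theta$ and $\Gamma$, so they are $D_{n+1}$-linear.

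\begin{lem}\label{Dedekind}
$D_n$ is a Dedekind domain, the map $D_{n+1}\to D_n$ is injective, and $M_n$ is a finitely generated projective $D_n$-module of rank $\ell:=[T:\Gamma]$.
\end{lem}
\begin{proof}
The ring $D_n$ is obtained from $A_n$ by adjoining a $p$-th root of a unit finitely many times. As $p$ is invertible, it is finite \'etale over $A_n$, and hence a finite product of Dedekind domains. We show that its only idempotents are $0$ and $1$.

The rule $f[t]\mapsto(\frac{df}{d\theta}+f\log t)[t]$ defines a derivation of $A_n[\Gamma]$, which descends to $D_n$. Write an idempotent as $\sum f_t[t]$, where $t$ runs over a set of representatives for $\Gamma/T_n$ containing $1$. Derivations kill idempotents, so each $f_t$ is a constant multiple of $\exp(-\theta\log t)$. If $t\notin T_n$, then $|\log t|=|t-1|>s_n$, and this series does not lie in $A_n$ by \eqref{Fact}. So the idempotent lies in $K$.

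Thus $D_n$ is a domain. Being finite over $A_n$, each of its non-zero elements divides a non-zero element of $A_n$. The same holds for $D_{n+1}$, and $A_{n+1}\subset A_n$, so $D_{n+1}\to D_n$ is injective. For the same reason $M_n$ is torsion-free over $D_n$, and hence projective. By Proposition \ref{Free}(a) its rank is $[T:T_n]/[\Gamma:T_n]=\ell$.
\end{proof}

\begin{lem}\label{Distribution}
For each $(\mu_n)\in\varprojlim D_n$ there is a distribution $\mu\in D(\Gamma,K)$ that acts on every $\sL(X_n)$ as $\mu_{n+1}$ does.
\end{lem}
\begin{proof}
Let $C_n$ be the Banach space of functions $\Gamma\to K$ that are given on each coset $aT_n$ by a power series in $w=\log(t/a)$ converging for $|w|\leq|\pi|^n$. The space of locally $F$-analytic functions on $\Gamma$ is $\varinjlim C_n$. Since $s_{n+1}<|\pi|^n$, translations and $\theta=\partial_w$ make $C_n$ a Banach $D_{n+1}$-module, compatibly as $n$ varies. So $\mu(f)=(\mu_{n+1}f)(1)$, for $f\in C_n$, defines a distribution.

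Let $\phi$ be a continuous linear form on $\sL(X_n)$. By Lemma \ref{Theta}, sending $m$ to the function $t\mapsto\phi(tm)$ is a continuous map $\sL(X_n)\to C_n$. It commutes with $\Gamma$ and $\theta$, so it is $D_{n+1}$-linear. Hence $\phi(\mu_{n+1}m)=\mu(t\mapsto\phi(tm))=\phi(\mu m)$, and we conclude by the Hahn--Banach theorem.
\end{proof}

\subsection{Finite generation}

\begin{thm}\label{FinGen}
$\sL(\Omega)$ is a finitely generated $D(\Gamma,K)$-module.
\end{thm}
\begin{proof}
As $\dim Z\leq1$, it suffices to treat $M$. We first find $m_1,\ldots,m_{2\ell}\in M$ that generate $M_n$ over $D_n$ for every $n$.

The image of $M$ in $M_{n_0}$ is dense and submodules are closed, so this image generates $M_{n_0}$. Choose $m_1,\ldots,m_\ell\in M$ that are $D_{n_0}$-linearly independent in $M_{n_0}$. Since $D_n\to D_{n_0}$ is injective, they are $D_n$-linearly independent in each $M_n$. So for each $n$ they span $M_n/\frp M_n$ for all but finitely many maximal ideals $\frp$ of $D_n$.

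Let $(n,\frp)$ be one of the countably many exceptions. The space $M_n/\frp M_n$ has dimension $\ell$ over $D_n/\frp$ and finite dimension over $K$. The continuous map $M\to M_n/\frp M_n$ has dense image, so it is surjective and open. Hence the $\ell$-tuples that map to a $D_n/\frp$-basis form a dense open subset of the Fr\'echet space $M^\ell$. By Baire's theorem, some tuple $(m_{\ell+1},\ldots,m_{2\ell})$ lies in all these subsets. By Nakayama's lemma, $m_1,\ldots,m_{2\ell}$ now define surjections
\[ \psi_n:D_n^{2\ell}\longrightarrow M_n. \]

In particular the map
\[ D_n\otimes_{D_{n+1}}M_{n+1}\longrightarrow M_n \]
is surjective. Both sides are projective of rank $\ell$ by Lemma \ref{Dedekind}, so it is bijective. By right exactness of the tensor product, $\ker\psi_n$ is therefore generated over $D_n$ by the image of $\ker\psi_{n+1}$. As $D_{n+1}$ is dense in $D_n$, this image is dense in $\ker\psi_n$.

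Given $m\in M$, we can thus apply (S3) to the fibres $\psi_n^{-1}(m)$. We obtain $\mu^{(1)},\ldots,\mu^{(2\ell)}\in\varprojlim D_n$ such that $m=\sum\mu^{(i)}m_i$ in every $M_{n+1}$, and hence in every $V_n$. By Lemma \ref{Distribution}, $m\in\sum D(\Gamma,K)m_i$.
\end{proof}

\subsection{Closed invariant subspaces}
Since $x\in\cO(\Omega)$ and $\partial_x,x\partial_x\in\frg$, the identity $m=\partial_x(xm)-x\partial_xm$ shows that
\begin{equation}\label{Perfect}
M=\frg M.
\end{equation}
The maps $\Phi_a$ vanish on $Z$, so the sets $I_n(N)$ are defined for subspaces $N$ of $M$.

\begin{prop}\label{Equal}
Let $N\subset N'$ be closed $\frg$-stable subspaces of $M$. If $N'=\frg N'$ and $I_n(N)=I_n(N')$ for all $n$, then $N=N'$.
\end{prop}
\begin{proof}
Let $N_n\subset N_n'$ be the closures of their images in $M_n$. These are $\frg$-stable, and they are $A_n$-submodules because $K[\theta]$ is dense in $A_n$. By Proposition \ref{Free}(a), the rank of a submodule of $M_n$ is the dimension of its $\cE_n$-span. So both have rank $|I_n(N)|$ by Lemma \ref{Span}, and $Q=N_n'/N_n$ is a finite-dimensional $\frg$-module.

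The identity $(z^{-1}\theta)(z\theta)=\theta(\theta+1)$ holds on $V_n$, and hence on $Q$. A highest weight vector in $Q$ is killed by $z\theta$ and has a $\theta$-eigenvalue $j\in\frac12\Z_{\geq0}$. So $j(j+1)=0$, that is, $j=0$. By complete reducibility, $\frg Q=0$. But $N'=\frg N'$ has dense image in $Q$, so $Q=0$. Since $M=\varprojlim M_n$, it follows that $N$ is dense in $N'$.
\end{proof}

If the connection is trivial, a horizontal generator identifies $\sL(\Omega)$ with $\cO(\Omega)$. This changes the action of $G^0$ only by a character, so it does not affect invariant subspaces. The orbits of $H$ on $\bP^1(F)$ are open, and hence compact and finite in number. For each orbit $O$ we put $M_O=\cO(\bP^1\setminus O)/K$.

\begin{thm}\label{Irred}\hfill
\be
\item If the connection is non-trivial, then the only closed $\frg$-stable subspaces of $M=\sL(\Omega)$ are $0$ and $M$.
\item If the connection is trivial, then $M=\cO(\Omega)/K$ is the topological direct sum of the $M_O$, and each $M_O$ is topologically irreducible under $H$.
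\ee
\end{thm}
\begin{proof}
(a) If $N\neq0$, then $I_n(N)=S_n$ for all $n$ by Lemma \ref{Laplace}(c). Apply Proposition \ref{Equal} with $N'=M$, using \eqref{Perfect}.

(b) For large $n$, each hole of $X_n$ meets exactly one orbit. Grouping the terms of the expansion in (S1) by orbits gives the direct sum decomposition. The summands are non-zero and stable under $H$ and $\frg$, so $M_O=\frg M_O$ by \eqref{Perfect}.

Let $N\subset M_O$ be non-zero, closed and $H$-stable. Consider the set of $t\in O$ such that some element of $N$ does not extend analytically to any disc around $t$. This set is non-empty, since a function on $\bP^1$ is constant. It is also $H$-stable, so it equals $O$. By Lemma \ref{Laplace}(c), $I_n(N)$ and $I_n(M_O)$ both consist of the holes that meet $O$. So $N=M_O$ by Proposition \ref{Equal}.
\end{proof}

\subsection{Proof of Theorems A and B}\label{End}
We now drop the assumption that $K$ contains $L$ and $\sqrt\pi$.

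\begin{proof}[Proof of Theorem \ref{ThmB}]
Let $K'$ be a finite extension of $K$ containing $L$ and $\sqrt\pi$. Our results apply to the base change of $\sL$, whose space of sections is $\sL(\Omega)\otimes_KK'$. They descend to $K$ as follows. The subspace $\sL(\Omega)$ is closed and $G^0$-stable, so it is a $D(G^0,K)$-module. Finite generation descends because $D(\Gamma,K')=D(\Gamma,K)\otimes_KK'$. Triviality of the connection is unaffected by base change, because it is equivalent to the existence of a horizontal section $m\neq0$; indeed $m^{\otimes e}$ is then a non-zero constant. Finally, the spaces in Theorem \ref{Irred} are defined over $K$, and a proper non-zero closed invariant subspace remains one after tensoring with $K'$. So Theorems \ref{FinGen} and \ref{Irred} hold over $K$.

(a) The compact open subgroup $H_0=H\cap G_0$ of $H$ contains $\Gamma$. So Theorem \ref{FinGen} gives a continuous $D(H_0,K)$-linear surjection $D(H_0,K)^k\to\sL(\Omega)$ for some $k$. Its kernel is closed, so $\sL(\Omega)$ is coadmissible by (S4). By the open mapping theorem, its canonical topology as a coadmissible module is its natural Fr\'echet topology.

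(b) Closed submodules are $\frg$-stable. If the connection is non-trivial, the length is therefore $1$ by Theorem \ref{Irred}(a). If it is trivial, the composition factors are the line $Z$ and the modules $M_O$, by Theorem \ref{Irred}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Take $H=G^0$, which acts transitively on $\bP^1(F)$.
\end{proof}

\end{document}
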